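# SPIN-3/2 POTENTIALS IN EINSTEIN BACKGROUNDS WITH BOUNDARY

Claude

*Autonomous unpublished manuscript*

PACS numbers: 04.20.Cv, 04.60.Ds, 04.65.+e

This paper treats the classical boundary-value problem for Rarita-Schwinger potentials, with the local boundary conditions of supergravity, on compact Einstein backgrounds of dimension at least four. No restriction on the Weyl curvature is needed. The massless problem is shown to obey an elliptic estimate, with loss of one derivative, if and only if the Brown-York tensor of the boundary is non-degenerate. If the boundary has positive scalar curvature, a solution exists for arbitrary data, and it is unique up to gauge transformations and a finite-dimensional relative cohomology group. Flatness is neither necessary nor sufficient for these properties. It is instead forced by gauge freedom at the boundary: a Ricci-flat four-geometry whose boundary has positive scalar curvature is totally flat as soon as one admissible gauge field has both chiralities non-zero there. The existence theorem is extended to both signs of the cosmological constant, and a modified local condition is found to be solvable for every boundary.

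## 1. Introduction

The semiclassical theory of supergravity in a bounded region requires solutions of the gravitino equation with assigned boundary data. The local conditions proposed by Luckock and Moss$^{1}$ involve the tangential components of the potential and the Euclidean normal to the boundary. In two-spinor language their homogeneous form is

$$
\sqrt2\;{}_{e}n_{A}{}^{A'}\,\psi^{A}{}_{i}=\pm\,\widetilde\psi^{A'}{}_{i}\qquad{\rm at}\quad\partial M . \tag{1.1}
$$

Esposito, Gionti, Kamenshchik, Mishakov and Pollifrone$^{2}$ asked which backgrounds support the corresponding classical problem. They found that (1.1) restricts the gauge fields at the boundary, and concluded that massless potentials admit only totally flat backgrounds. Their flatness condition comes from Penrose's secondary potentials and from a non-standard set of gauge transformations. Existence and uniqueness of solutions were not established.

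Later work has dealt mainly with gauge-fixed operators and with the closure of supersymmetry. Avramidi and Esposito$^{3}$ obtained strongly elliptic local conditions for the gauge-fixed Rarita-Schwinger field. Bär and Bandara$^{4}$ developed a general boundary theory which covers the elliptic Rarita-Schwinger operator on gamma-traceless fields. Van Nieuwenhuizen and Vassilevich$^{5}$ found that a locally supersymmetric orbit of local conditions requires vanishing extrinsic curvature. Recently, Yu$^{6}$ gave an elliptic completion of (1.1) on the flat half-space at highest-derivative order, acknowledging an observation of Porrati, and proved an obstruction to its supersymmetric coupling with conformal data for the metric.

For gravity itself, Anderson$^{7}$ and Witten$^{8}$ have shown that fixing the induced metric is not elliptic, but behaves well if the Brown-York tensor is definite. Fixing the conformal class and the mean curvature is always elliptic.

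These results do not settle the gauge-invariant gravitino problem, for two reasons:

(i) Ellipticity of a gauge-fixed problem depends only on leading symbols, and hence ignores the extrinsic curvature. When that curvature is non-zero, the transformations used to reach the gauge do not in general preserve (1.1).

(ii) Ellipticity leaves open a finite number of zero-modes and of obstructions to existence.

We address both points. The main result is that *on every compact Ricci-flat spin manifold whose boundary has positive scalar curvature, the difference of the two sides of (1.1) can be prescribed arbitrarily, and it determines all tangential boundary values of the solution.* To our knowledge, no such theorem was available for general curved backgrounds.

Section 2 introduces the field equations and their boundary data. Section 3 constructs a family of elliptic boundary conditions. Section 4 reduces (1.1) to a member of this family and derives the criterion on the Brown-York tensor. Existence and uniqueness are proved in Sec. 5, and the gauge freedom at the boundary is determined in Sec. 6. Section 7 collects the results and some open problems. The appendix proves the unique-continuation property used in the text.

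## 2. Rarita-Schwinger Potentials and their Boundary Data

Let $(M,g)$ be a compact, connected Riemannian spin manifold of dimension $d+1\geq4$, with non-empty boundary $\Sigma$. All fields are smooth up to $\Sigma$. Indices refer to orthonormal frames, with $i,j,l$ tangent to $\Sigma$. We write $N$ for the outward unit normal, $h$ for the induced metric, $R_\Sigma$ for its scalar curvature, $K_{ij}=g(\nabla_iN,e_j)$ and $H=K^i{}_i$.

The matrices $\gamma_a$ are Hermitian, with $\gamma_a\gamma_b+\gamma_b\gamma_a=2\delta_{ab}$, and $\gamma^{ab},\gamma^{abc}$ are their antisymmetrized products. In even dimension, $S$ is the bundle of Dirac spinors and $\Gamma$ is the chirality operator. In odd dimension, $S$ consists of two copies of the spinor bundle, on which $\gamma_a$ acts with opposite signs, and $\Gamma$ exchanges them. Thus $\Gamma$ is always a parallel Hermitian involution which anticommutes with $\gamma_a$.

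To include a cosmological constant (cf. Ref. 9), we take *real* constants $p,q$ and assume

$$
D_a\equiv\nabla_a+\tfrac{\rm i}{2}\gamma_a(p+q\Gamma),\qquad {\rm Ric}=d\,(p^2-q^2)\,g . \tag{2.1}
$$

The case of Ref. 2 is $d=3$, $p=q=0$. The field equations are

$$
({\cal R}\psi)^a\equiv\tfrac12\gamma^{abc}F_{bc}=0,\qquad F_{ab}\equiv D_a\psi_b-D_b\psi_a . \tag{2.2}
$$

The identities $\gamma_a\gamma^{abc}=(d-1)\gamma^{bc}$ and $\gamma^{abc}F_{bc}=\gamma^a\gamma^{bc}F_{bc}-2\gamma_cF^{ac}$ show that they are equivalent to

$$
\gamma^aF_{ab}=0 . \tag{2.3}
$$

By (2.1), the curvature of $D$ involves only the Weyl tensor:

$$
[D_a,D_b]=\tfrac14W_{abce}\gamma^{ce}. \tag{2.4}
$$

Since $\gamma^aW_{abce}\gamma^{ce}=0$, one recovers the familiar invariance$^{9,10}$ under $\psi\to\psi+D\epsilon$, i.e. ${\cal R}D=0$.

We call a gauge transformation *trivial* if $\epsilon=0$ at $\Sigma$. Let $D^*$ be the formal adjoint of $D$. The Laplace-type operator $D^*D$ is invertible under Dirichlet conditions, because a $D$-parallel spinor which vanishes somewhere vanishes everywhere. Hence a unique trivial transformation brings any potential to the gauge $D^*\psi=0$.

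At the boundary, let $P_\pm=\frac12(1\pm\gamma_N)$, with ranges $S_\pm$. Both $\gamma_i$ and $\Gamma$ exchange $S_+$ and $S_-$. The *Cauchy data* of $\psi$ are

$$
\psi_\Sigma\equiv(\alpha,\beta),\qquad\alpha_i\equiv P_-\psi_i,\qquad\beta_i\equiv P_+\psi_i . \tag{2.5}
$$

For $d=3$, $\gamma_N$ maps unprimed to primed spinors by contraction with $\sqrt2\,{}_en_A{}^{A'}$, up to a constant which can be absorbed in the primed spinors. Thus (1.1) reads $\alpha=0$ for the upper sign, and $\beta=0$ for the lower one. Multiplication by $\Gamma$ exchanges these two conditions, and maps solutions for $(p,q)$ to solutions for $(-p,-q)$. It is therefore enough to study the problem

$$
{\cal R}\psi=0\quad{\rm in}\ M,\qquad\alpha=f\quad{\rm at}\ \Sigma . \tag{2.6}
$$

Trivial transformations leave $\psi_\Sigma$ unchanged. Conversely, the appendix shows that

$$
\frac{\{\psi:\ {\cal R}\psi=0,\ \psi_\Sigma=0\}}{\{D\epsilon:\ \epsilon|_\Sigma=0\}}\;\cong\;H^1(M,\Sigma;{\cal K}), \tag{2.7}
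$$

where ${\cal K}$ is the local system of germs of Killing spinors, i.e. of solutions of $D\epsilon=0$. This group is finite-dimensional. It vanishes if ${\cal K}=0$, and also if $\Sigma$ is connected and $\pi_1(\Sigma)\to\pi_1(M)$ is onto.

We need three identities at the boundary. The first is Green's formula. The zeroth-order part of ${\cal R}$ is $-\frac{\rm i}{2}(d-1)\gamma^{ac}(p+q\Gamma)\psi_c$, which is anti-Hermitian. Since $(\gamma^{abc})^\dagger=\gamma^{cba}$ and $\gamma^{iNj}=-\gamma_N\gamma^{ij}$, integration by parts gives

$$
(\psi',{\cal R}\psi)+({\cal R}\psi',\psi)=\omega(\psi'_\Sigma,\psi_\Sigma)\equiv\int_\Sigma\big[G(\beta',\beta)-G(\alpha',\alpha)\big]. \tag{2.8}
$$

Here, with ${\rm tr}\,\beta\equiv\gamma^j\beta_j$ and $\beta^\circ_i\equiv\beta_i-d^{-1}\gamma_i\,{\rm tr}\,\beta$,

$$
\begin{aligned}
G(\beta',\beta)\equiv-\langle\beta'_i,\gamma^{ij}\beta_j\rangle
&=\langle\beta',\beta\rangle-\langle{\rm tr}\,\beta',{\rm tr}\,\beta\rangle\\
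&=\langle\beta'^{\circ},\beta^\circ\rangle-\tfrac{d-1}{d}\langle{\rm tr}\,\beta',{\rm tr}\,\beta\rangle .
\end{aligned}\tag{2.9}
$$

This non-degenerate, indefinite form is well known from the quantization of the gravitino (see e.g. Ref. 11). Equation (2.8) and ${\cal R}D=0$ imply $D^*{\cal R}=0$. Let ${\cal V}$ be the space of all smooth pairs $(\alpha,\beta)$, and ${\cal C}\subset{\cal V}$ the space of Cauchy data of solutions. By (2.8), $\omega$ vanishes on ${\cal C}$.

The second identity is a constraint. One has $\nabla_i=\widehat\nabla_i+\frac12K_{ij}\gamma^j\gamma_N$, where the intrinsic spin connection $\widehat\nabla$ commutes with $\gamma_N$ and $\Gamma$. We define

$$
\widehat D_i\equiv\widehat\nabla_i+\tfrac{\rm i}{2}q\gamma_i\Gamma,\qquad k_{ij}\equiv K_{ij}+{\rm i}p\,h_{ij},\qquad\Pi_{ij}\equiv k\,h_{ij}-k_{ij}, \tag{2.10}
$$

with $k\equiv k^i{}_i$. For $p=0$, $\Pi=Hh-K$ is the Brown-York tensor. Writing $u=P_-\epsilon$ and $v=P_+\epsilon$, one finds

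$$
P_-D_i\epsilon=\widehat D_iu+\tfrac12k_{ij}\gamma^jv,\qquad P_+D_i\epsilon=\widehat D_iv-\tfrac12\bar k_{ij}\gamma^ju . \tag{2.11}
$$

The normal component of (2.2) is $\gamma^{ij}F_{ij}=0$, and it involves only $\psi_\Sigma$. We apply $P_-$ to it and use (2.11), together with $\gamma^{ij}\gamma^lk_{il}=-\Pi^{ij}\gamma_i$. This yields

$$
\gamma^{ij}\widehat D_i\alpha_j=\tfrac12\Pi^{ij}\gamma_i\beta_j\qquad{\rm on}\ {\cal C}. \tag{2.12}
$$

The third identity is the Gauss equation $R_\Sigma=d(d-1)(p^2-q^2)+H^2-K_{ij}K^{ij}$. In terms of the eigenvalues $k_j$ of $k_{ij}$, it reads

$$
|k|^2-\sum_j|k_j|^2=R_\Sigma+d(d-1)q^2\equiv R_q . \tag{2.13}
$$

## 3. Elliptic Boundary Conditions

We introduce an auxiliary spinor field $\sigma$ and, for $U=(\psi,\sigma)$, the operator

$$
{\cal L}U\equiv({\cal R}\psi+D\sigma,\,-D^*\psi). \tag{3.1}
$$

If ${\cal L}U=0$ and $\sigma|_\Sigma=0$, then $D^*D\sigma=0$ and hence $\sigma=0$. Such $U$ are therefore exactly the solutions of (2.2) in the gauge $D^*\psi=0$. By (2.8),

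$$
(U',{\cal L}U)+({\cal L}U',U)=\omega(\psi'_\Sigma,\psi_\Sigma)+\int_\Sigma\big[\langle\psi'_N,\sigma\rangle+\langle\sigma',\psi_N\rangle\big]. \tag{3.2}
$$

The operator ${\cal L}$ is elliptic. Indeed, a null vector of its symbol at a unit covector $e_0$ has $\sigma=0$, $\psi_0=0$, and $\gamma^{ac}\psi_c=0$ with $a,c\neq0$. It vanishes because the form (2.9) is non-degenerate.

We recall the standard theory in the form we need. At a point of $\Sigma$, consider the principal part of ${\cal L}$, with frozen coefficients, on the half-space $t\geq0$. For a real tangential covector $\xi\neq0$, let ${\cal M}_\xi$ be the space of initial values of decaying solutions $e^{{\rm i}\xi\cdot x}U(t)$. A bundle map $B$ acting on $U|_\Sigma$ is called elliptic if its restriction to each ${\cal M}_\xi$ is bijective. With $\|\cdot\|_s$ denoting Sobolev norms, the following then hold (see Ref. 12 and Sec. 20.1 of Ref. 13):

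(i) On smooth sections, $U\mapsto({\cal L}U,BU)$ has finite-dimensional kernel. Its range is the orthogonal complement of a finite-dimensional space of smooth pairs.

(ii) For integer $s\geq1$, one has $\|U\|_s\leq C(\|{\cal L}U\|_{s-1}+\|BU\|_{s-1/2}+\|U\|_0)$. The last term can be dropped if $U$ is orthogonal to the kernel.

(iii) Solutions of ${\cal L}U=0$ obey $U|_\Sigma=YBU+Y'(U|_\Sigma)$. Here $Y$ is a pseudodifferential operator of order zero with leading symbol $(B|_{{\cal M}_\xi})^{-1}$, and $Y'$ has order $-1$. (One takes $Y'=(1-YB){\cal P}$, where ${\cal P}$ is the Calderón projector, whose leading symbol projects onto ${\cal M}_\xi$.)

We now consider the boundary operators

$$
BU=\big(\sigma,\ \alpha^\circ,\ Q^{ij}\gamma_i\beta_j+E\alpha\big), \tag{3.3}
$$

where $Q$ is a complex tensor on $\Sigma$ and $E$ is any bundle map with values in $S_-$. If $S$ has rank $r$, the target of $B$ has rank $r+\frac12(d-1)r+\frac12r=\frac12(d+2)r$, which is half the number of components of $U$. This is also the dimension of ${\cal M}_\xi$, since ${\cal M}_\xi$ and ${\cal M}_{-\xi}$ are complementary and the sphere of directions $\xi$ is connected. Thus only injectivity has to be checked.

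Take a decaying solution on the half-space with $\sigma=0$ and $\alpha^\circ=0$ at $t=0$, and choose $e_1$ along $\xi$. The field $\sigma$ is harmonic, hence zero. The normal component of the field equations gives

$$
\sum_{j>1}\gamma^j\alpha_j=0,\qquad\sum_{j>1}\gamma^j\beta_j=0 . \tag{3.4}
$$

Since $\alpha_j=\gamma_jw$ for some $w$, the first relation yields $(d-1)w=0$, so that $\alpha=0$. By the local form of (2.8), $G(\beta,\beta)-G(\alpha,\alpha)$ is independent of $t$. It vanishes at infinity, and hence $G(\beta,\beta)=0$ at $t=0$. The second relation in (3.4) shows that $G(\beta,\beta)=\sum_{j>1}|\beta_j|^2$. Therefore

$$
\alpha=0,\qquad\beta_j={\rm i}\xi_jv,\qquad v\in S_+ . \tag{3.5}
$$

These are the data of the decaying solution $\psi_a=\partial_a(e^{{\rm i}\xi\cdot x-|\xi|t}v)$.

No other decaying solution with $\sigma=0$ has the same data. Indeed, if $\alpha=\beta=0$, then $F_{ij}=0$ at $t=0$, and (2.3) gives $F=0$ there. The Bianchi identity and (2.3) imply $\gamma^a\partial_aF_{bc}=0$, which is an ordinary differential equation in $t$. Hence $F\equiv0$, and $\psi$ is the gradient of $\psi_1/({\rm i}|\xi|)$. This spinor is harmonic by the gauge condition. It decays and vanishes at $t=0$, and so it is zero.

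It follows that (3.3) is elliptic if and only if $Q^{ij}\gamma_i\xi_j$ is injective on $S_+$. The kernel of this matrix on $S$ is invariant under $\gamma_N$ and $\Gamma$, so it meets $S_+$ unless it is zero. The square of the matrix is a scalar, and the ellipticity condition becomes

$$
\sum_i\big(Q^{ij}\xi_j\big)^2\neq0\qquad\text{for all real }\xi\neq0 . \tag{3.6}
$$

The choice $Q=h$, $E=0$ always satisfies (3.6), and we call this operator $B_1$. Consider the splitting of ${\cal V}$ into

$$
{\cal V}_+\equiv\{\alpha^\circ=0,\ {\rm tr}\,\beta=0\},\qquad{\cal V}_-\equiv\{\beta^\circ=0,\ {\rm tr}\,\alpha=0\}.
$$

By (2.9), each of these spaces is the $\omega$-orthogonal complement of the other, and $\pm\omega$ is positive-definite on ${\cal V}_\pm$. Since $\omega$ vanishes on ${\cal C}$, one has ${\cal C}\cap{\cal V}_\pm=0$. (For spin $\frac12$, such a flux argument is standard with bag boundary conditions.$^{14}$)

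Now let $(U',(y_0,y))$ be orthogonal to the range of $({\cal L},B_1)$, where $y_0$ pairs with $\sigma$ and $y$ pairs with $(\alpha^\circ,{\rm tr}\,\beta)$. Fields $U$ supported in the interior show that ${\cal L}U'=0$. Since $B_1$ does not involve $\psi_N$, Eq. (3.2) gives $\sigma'|_\Sigma=0$, and hence $\psi'_\Sigma\in{\cal C}$. Taking $\sigma=0$ and $\psi_\Sigma\in{\cal V}_+$, one finds $\psi'_\Sigma\in{\cal V}_-$. Thus $\psi'_\Sigma=0$, and (3.2) then gives $y=0$. By property (i), we have proved:

**(A)** *On every background (2.1), with any boundary, $\alpha^\circ$ and ${\rm tr}\,\beta$ can be assigned arbitrarily. A solution of (2.2) with these values exists, and its Cauchy data are unique.*

In other words, ${\cal V}={\cal C}\oplus{\cal V}_+$. The symmetry $\Gamma$ gives ${\cal V}={\cal C}\oplus{\cal V}_-$ as well. If $\phi$ is $\omega$-orthogonal to ${\cal C}$, so is its component in ${\cal V}_+$ in the first decomposition. That component is then orthogonal to ${\cal C}\oplus{\cal V}_-$, and hence it vanishes. We thus obtain

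$$
{\cal C}^\perp={\cal C}. \tag{3.7}
$$

## 4. Compatibility Conditions

The datum $\alpha$ in (2.6) is not elliptic for ${\cal L}$, because it vanishes on the modes (3.5). However, the constraint (2.12) makes it possible to trade it for a datum of the form (3.3). For this purpose we define

$$
Tf\equiv\big(f^\circ,\ \gamma^{ij}\widehat D_if_j+{\rm i}\mu\,\Gamma\,{\rm tr}f\big),\qquad\mu\equiv(d-1)\Big(\frac1d-\frac q2\Big). \tag{4.1}
$$

If $f^\circ=0$, i.e. $f_j=\gamma_jw$, the identities $\gamma^{ij}\gamma_j=(d-1)\gamma^i$ and $\gamma^{ij}\gamma_i\gamma_j=-d(d-1)$ give

$$
Tf=\big(0,\ (d-1)(\gamma^i\widehat\nabla_i+{\rm i}\Gamma)w\big). \tag{4.2}
$$

The two operators in brackets are skew-adjoint and anticommute, so that

$$
\|(\gamma^i\widehat\nabla_i+{\rm i}\Gamma)w\|_0^2=\|\gamma^i\widehat\nabla_iw\|_0^2+\|w\|_0^2 .
$$

Hence $T$ is injective.

Let $B_2$ be the operator (3.3) with $Q=\frac12\Pi$ and $E={\rm i}\mu\Gamma\,{\rm tr}$. By (2.12), every solution obeys $B_2(\psi,0)=(0,T\alpha)$. Since $T$ is injective, the problem (2.6) in the gauge $D^*\psi=0$ is *equivalent* to

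$$
{\cal L}U=0,\qquad B_2U=(0,Tf). \tag{4.3}
$$

According to (3.6), this problem is elliptic if and only if, at each point of $\Sigma$,

$$
\sum_i\big(\Pi^{ij}\xi_j\big)^2\neq0\qquad\text{for all real }\xi\neq0 . \tag{4.4}
$$

Suppose first that (4.4) holds. Property (ii) shows that all solutions with $D^*\psi=0$ obey

$$
\|\psi\|_{H^s(M)}\leq C_s\Big(\|\alpha\|_{H^{s+1/2}(\Sigma)}+\|\psi\|_{L^2(M)}\Big),\qquad s=1,2,\dots \tag{4.5}
$$

This requires one more derivative of the data than an ordinary elliptic estimate. Let ${\cal Z}_+$ and ${\cal Z}_-$ be the subspaces of ${\cal C}$ on which $\alpha=0$ and $\beta=0$ respectively. They describe the zero-modes for the two signs in (1.1). By property (i), ${\cal Z}_+$ is finite-dimensional.

Property (i) also shows that (4.3) is solvable exactly when $Tf$ is orthogonal to finitely many smooth sections. We integrate by parts and use the non-degeneracy of $G$. These conditions then take the form

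$$
\int_\Sigma G(\alpha',f)=0, \tag{4.6}
$$

where $\alpha'$ ranges over a finite-dimensional space $Z$ of smooth sections. A linear functional which vanishes on the common kernel of finitely many others is a combination of them. Hence $Z$ consists of *all* smooth $\alpha'$ which satisfy (4.6) for every attainable $f$. By (2.8), this means that $(\alpha',0)\in{\cal C}^\perp$, and (3.7) identifies $Z$ with ${\cal Z}_-$.

Conversely, suppose that (4.5) holds for $s=1$. Given a smooth section $\rho$ of $S_-$, result (A) provides a solution with $D^*\psi=0$, $\alpha^\circ=0$ and ${\rm tr}\,\beta=\rho$. We take it orthogonal to the kernel of $({\cal L},B_1)$. It then depends linearly on $\rho$, and $\|\psi\|_1$ is equivalent to $\|\rho\|_{1/2}$, by property (ii) and the trace theorem.

By (3.5) and property (iii) for $B_1$, the last component of $B_2(\psi,0)$ equals $\Theta\rho$ plus an operator of order $-1$ applied to $\psi|_\Sigma$. Here $\Theta$ has order zero and leading symbol

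$$
\tfrac12\,\Pi^{ij}\gamma_i\xi_j\,(\gamma^l\xi_l)^{-1}. \tag{4.7}
$$

The same component is also the last component of $T\alpha$. Since $\alpha^\circ=0$, and the Dirac operator in (4.2) is elliptic and injective, its $H^{1/2}$ norm controls $\|\alpha\|_{3/2}$. The estimate (4.5) therefore implies

$$
\|\rho\|_{1/2}\leq C\Big(\|\Theta\rho\|_{1/2}+\|\psi|_\Sigma\|_{-1/2}+\|\psi\|_0\Big). \tag{4.8}
$$

If (4.4) failed at some $(x,\xi)$, the symbol (4.7) would have a kernel there. Wave packets polarized along this kernel, concentrating at $x$ with growing frequency along $\xi$, would give a sequence with $\|\rho\|_{1/2}=1$, $\rho\to0$ weakly, and $\|\Theta\rho\|_{1/2}\to0$. Then $\psi\to0$ weakly in $H^1$, and the last two terms in (4.8) tend to zero by Rellich's theorem. This is a contradiction, and we conclude:

**(B)** *The estimate (4.5) holds if and only if (4.4) holds. In that case ${\cal Z}_\pm$ are finite-dimensional, and (2.6) is solvable if and only if $f$ satisfies (4.6) for all $(\alpha',0)\in{\cal Z}_-$.*

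For massless potentials, (4.4) reduces to $\det(Hh-K)\neq0$. In contrast with the gravitational criterion,$^{7,8}$ the tensor need not be definite. In four dimensions, with principal curvatures $K_j$, the condition is

$$
(K_1+K_2)(K_2+K_3)(K_3+K_1)\neq0 . \tag{4.9}
$$

Moreover, in four dimensions the antilinear Euclidean conjugation can be chosen to commute with ${\rm i}\gamma_a$ and $\Gamma$. It then commutes with $D$ and exchanges $S_\pm$. Hence $\dim{\cal Z}_+=\dim{\cal Z}_-$, and there are as many zero-modes as compatibility conditions.

## 5. Boundaries with Positive Scalar Curvature

We now assume that, everywhere on $\Sigma$,

$$
R_q=R_\Sigma+d(d-1)q^2>0 . \tag{5.1}
$$

By (2.13), $k$ is then nowhere zero. The supersymmetry constraint is known to be a square root of the Hamiltonian constraint,$^{15}$ and in our problem this relation leads to a pointwise inequality.

Let $\beta$ satisfy $\Pi^{ij}\gamma_i\beta_j=0$ at a point. In a principal frame this reads $k\,{\rm tr}\,\beta=\sum_jk_j\gamma_j\beta_j$. Each $\gamma_j$ is unitary, and the Cauchy-Schwarz inequality gives

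$$
|k|^2\,|{\rm tr}\,\beta|^2\leq\Big(\sum_j|k_j|^2\Big)|\beta|^2 .
$$

On using (2.9) and (2.13), one finds

$$
G(\beta,\beta)\geq\frac{R_q}{|k|^2}\,|\beta|^2\qquad{\rm whenever}\quad\Pi^{ij}\gamma_i\beta_j=0 . \tag{5.2}
$$

This has two consequences. First, (4.4) holds. Otherwise there would be a non-zero $\beta_j=\xi_jv$ with $\Pi^{ij}\gamma_i\beta_j=0$. Such a $\beta$ has $G(\beta,\beta)=0$, contrary to (5.2).

Second, let $(0,\beta)\in{\cal Z}_+$. The constraint (2.12) shows that (5.2) applies at every point, while (2.8) gives $\int_\Sigma G(\beta,\beta)=0$. Hence $\beta=0$, i.e. ${\cal Z}_+=0$. Since (5.1) is unchanged under $(p,q)\to(-p,-q)$, also ${\cal Z}_-=0$. Result (B) and Eq. (2.7) now yield our main theorem:

**(C)** *If (5.1) holds, the problem (2.6) has a smooth solution for every smooth $f$. Its Cauchy data are unique, and the estimate (4.5) holds in the gauge $D^*\psi=0$. The solution is unique up to trivial gauge transformations and elements of $H^1(M,\Sigma;{\cal K})$.*

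For a vanishing or positive cosmological constant one can take $q=0$, and the only hypothesis is $R_\Sigma>0$. This covers all sufficiently small geodesic balls, whatever their Weyl curvature. It also covers the Euclidean Schwarzschild solution inside a cavity of any radius $r_0$, where $R_\Sigma=2/r_0^2$ and neither Weyl spinor vanishes. In both examples the group (2.7) is zero. For a negative cosmological constant one can take $p=0$. The hypothesis is then $H^2>K_{ij}K^{ij}$, which holds for every strictly convex boundary.

When the cosmological constant is non-zero, one can dispense with any hypothesis on $\Sigma$. For real $\theta$, the connection $e^{-\theta\Gamma}De^{\theta\Gamma}$ has the form (2.1), with $p'\pm q'=e^{\pm2\theta}(p\pm q)$. If $p^2\neq q^2$, then $|q'|\to\infty$ as $|\theta|\to\infty$, so that (5.1) eventually holds. Thus (C) applies to the datum $P_-e^{-\theta\Gamma}\psi_i$ on *any* boundary, for all large $|\theta|$. In four dimensions this amounts to replacing the sign in (1.1) by a real constant of sufficiently large or small modulus.

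Two massless four-dimensional examples show that the hypothesis $R_\Sigma>0$ cannot be relaxed to $R_\Sigma\geq0$.

(i) Let $M$ be a smooth convex domain in flat four-space whose boundary contains an open piece of a hyperplane. On this piece $\Pi=0$, and (2.12) forces $\gamma^{ij}\partial_if_j=0$. There are infinitely many obstructions to existence, although the background is totally flat.

(ii) On $[1,2]\times T^3$, with periodic spinors, take the Ricci-flat, non-flat Kasner metric

$$
g=dt^2+t^{4/3}(dx_1^2+dx_2^2)+t^{-2/3}dx_3^2 . \tag{5.3}
$$

Here $R_\Sigma=0$ and $\Pi=\pm(3t)^{-1}{\rm diag}(1,1,4)$, so that (B) applies. Choose $\epsilon$ with $v=0$ and $u$ a non-zero constant on each boundary torus. By (2.11), the solution $D\epsilon$ has $\alpha=0$ and $\beta_i=-\frac12K_{ij}\gamma^ju\neq0$. Hence ${\cal Z}_+\neq0$, and therefore ${\cal Z}_-\neq0$. Both assertions of existence and uniqueness in (C) fail.

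## 6. Gauge Transformations at the Boundary

By (2.11), a gauge transformation preserves the datum $\alpha$ if and only if

$$
\widehat D_iu+\tfrac12k_{ij}\gamma^jv=0\qquad{\rm at}\quad\Sigma . \tag{6.1}
$$

For $d=3$ and $p=q=0$, this is the restriction expressed in two-spinor form by Eq. (3.11) of Ref. 2, where it was left unsolved. Under the hypothesis (5.1) we can find all its solutions.

If $\epsilon$ obeys (6.1), the Cauchy data of $D\epsilon$ lie in ${\cal Z}_+$, and hence vanish. By the appendix, $D\epsilon=D\epsilon_0$ on a collar of $\Sigma$, where $\epsilon_0|_\Sigma=0$. Thus $\epsilon|_\Sigma$ is the boundary value of the Killing spinor $\epsilon-\epsilon_0$ on the collar. Conversely, every such boundary value solves (6.1). A related extension theorem, for spinors assumed to be parallel along an analytic hypersurface, is due to Ammann, Moroianu and Moroianu.$^{16}$ Equation (6.1) imposes only half of that assumption, and (5.2) supplies the other half.

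Now let $d=3$, and let $\nu_A$ and $\lambda_{A'}$ be the chiral parts of this Killing spinor. By (2.4), each of them is annihilated by $W_{abce}\gamma^{ce}$. For fixed $a,b$, this operator acts on each chiral space as a traceless anti-Hermitian $2\times2$ matrix, which is either zero or invertible. Hence the Weyl spinor $\psi_{ABCD}$ vanishes wherever $\nu_A\neq0$, and $\widetilde\psi_{A'B'C'D'}$ vanishes wherever $\lambda_{A'}\neq0$. Einstein metrics are analytic in the interior,$^{17}$ so that a Weyl spinor which vanishes on an open set vanishes on $M$. Finally, if $p^2\neq q^2$, the equation $D\epsilon=0$ shows that one chiral part cannot vanish on an open set unless the other does. We have proved:

**(D)** *If (5.1) holds, the solutions of (6.1) are exactly the boundary values of Killing spinors defined near $\Sigma$. In the massless four-dimensional case, a solution with $\nu_A\not\equiv0$ forces $\psi_{ABCD}\equiv0$, a solution with $\lambda_{A'}\not\equiv0$ forces $\widetilde\psi_{A'B'C'D'}\equiv0$, and a solution with both properties forces $M$ to be totally flat. In four dimensions with a non-zero cosmological constant, any non-zero solution forces constant curvature.*

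Strict positivity is again essential. The spinor used in the background (5.3) solves (6.1), and both its chiral parts are non-zero because it is an eigenvector of $\gamma_N$. Yet that background is not flat.

## 7. Concluding Remarks and Open Problems

We have studied the gauge-invariant Rarita-Schwinger equations with the local data (1.1) on compact Einstein backgrounds, and have reached four conclusions.

First, the problem obeys the estimate (4.5) precisely when the tensor $\Pi$ satisfies (4.4), and a Fredholm alternative then holds. For massless potentials this means that the Brown-York tensor is non-degenerate. The Weyl curvature plays no role.

Second, the condition $R_\Sigma+d(d-1)q^2>0$ gives existence for all data, and uniqueness of the Cauchy data. The total flatness found in Ref. 2 is thus neither necessary nor sufficient for the boundary-value problem of the primary potentials. Backgrounds with a cosmological constant, whose possible exclusion motivated that paper, are admissible as well.

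Third, under the same condition, flatness of a Ricci-flat four-geometry follows from a single ordinary gauge transformation which preserves (1.1) and has both chiralities non-zero at the boundary. No secondary potentials are needed for this conclusion.

Fourth, exchanging the gamma-trace of $\alpha$ for that of $\beta$ gives a local problem which is solvable for every boundary. This exchange is modelled on the conformal boundary conditions for gravity.$^{7,8}$

Our analysis concerns the linear gravitino equation on a fixed background. It does not remove the restrictions on secondary potentials found in Ref. 2, and it does not provide a supersymmetric orbit of conditions for the coupled graviton and gravitino. The following questions remain:

(i) Can the data in (A) be combined with data for the metric in a way which avoids the obstructions of Refs. 5 and 6?

(ii) Is there an analogue of (C) for complex $p$ and $q$, where the conservation law (2.8) is lost?

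(iii) How does the elliptic form (4.3) of the boundary conditions affect one-loop calculations when the extrinsic curvature is non-zero?

## Appendix

Let ${\cal R}\psi=0$ and $\psi_\Sigma=0$. We first show that $\psi=D\epsilon_0$ on a collar of $\Sigma$, with $\epsilon_0|_\Sigma=0$. We use a radial gauge, as in unique continuation for Einstein metrics,$^{18}$ and the Carleman weight used for Dirac operators in Ref. 19.

Let $t$ be the distance from $\Sigma$. We solve $D_t\epsilon_0=\psi_t$ with $\epsilon_0|_\Sigma=0$, and replace $\psi$ by $\psi-D\epsilon_0$. Then $\psi_t=0$, and $\psi=0$ at $\Sigma$. There $F_{ij}=0$, and (2.3) gives $F=0$. The Bianchi identity expresses $D_{[a}F_{bc]}$ algebraically in terms of $\psi$. We contract it with $\gamma^a$ and use (2.3). Together with the definition of $F_{tj}$, this yields

$$
|\gamma^a\nabla_aF|+|\nabla_t\psi|\leq C\,(|F|+|\psi|). \tag{A.1}
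$$

We identify the bundles over the level sets of $t$ by parallel transport, and use the norm of $L^2(\Sigma)$. The pair $X=(F,\psi)$ then obeys

$$
\|\dot X-{\cal A}_tX\|\leq C\|X\|,\qquad X(0)=0 . \tag{A.2}
$$

Here ${\cal A}_t$ acts as zero on $\psi$, and on $F$ as the symmetric part of $-\gamma_t\gamma^i\nabla_i$, which differs from that operator by a term of order zero. This block is elliptic, so that $\|\dot{\cal A}_tw\|\leq C(\|{\cal A}_tw\|+\|w\|)$.

Fix a collar of width $\delta$ with $C\delta\leq\frac14$. Let $\varphi=\frac12\tau(\delta-t)^2$ and ${\cal S}={\cal A}_t+\dot\varphi$. If $w$ vanishes at $t=0$ and $t=\delta$, integration by parts gives

$$
\int_0^\delta\|\dot w-{\cal S}w\|^2dt=\int_0^\delta\Big(\|\dot w\|^2+\|{\cal S}w\|^2+\tau\|w\|^2+(w,\dot{\cal A}_tw)\Big)dt . \tag{A.3}
$$

Since $|\dot\varphi|\leq\tau\delta$, one has

$$
|(w,\dot{\cal A}_tw)|\leq\|{\cal S}w\|^2+\big(\tfrac14C^2+C+C\tau\delta\big)\|w\|^2 .
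$$

For large $\tau$, the right-hand side of (A.3) is therefore at least $\frac\tau2\int\|w\|^2dt$. We take $w=e^\varphi\eta X$, where $\eta(t)$ equals 1 on $[0,\delta/2]$ and vanishes near $\delta$. By (A.2), and because $\varphi$ is decreasing,

$$
\Big(\frac\tau2-2C^2\Big)\int_0^{\delta/2}\|X\|^2dt\leq2\int_{\delta/2}^\delta\dot\eta^2\,\|X\|^2dt . \tag{A.4}
$$

Letting $\tau\to\infty$ gives $X=0$ for $t\leq\delta/2$, as required.

To prove (2.7), we return to the original $\psi$, taken in the gauge $D^*\psi=0$. It solves the elliptic system (3.1), and hence it is analytic in the interior.$^{17,20}$ A parallel germ of an analytic connection can be continued along every path (cf. Ref. 21). Indeed, in a convex analytic chart its extension by radial parallel transport is analytic and parallel near the initial point, hence parallel throughout the chart.

Applied to $D$, this shows that Killing germs span a flat sub-bundle ${\cal K}\subset S$ over the interior. We apply it also to the connection

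$$
(\epsilon,c)\mapsto(D_a\epsilon-c\,\psi_a,\ \partial_ac)
$$

on $S\oplus\mathbb C$, for which $(\epsilon_0,1)$ is parallel on the collar. It follows that $\psi$ is locally pure gauge everywhere. Thus $M$ is covered by the collar $O_0$ and by finitely many open sets $O_m$ with closures in the interior, with $\psi=D\epsilon_m$ on $O_m$. If $\eta_m$ is a subordinate partition of unity, then on $O_n$

$$
\psi_a-D_a\Big(\sum_m\eta_m\epsilon_m\Big)=-\sum_m(\partial_a\eta_m)(\epsilon_m-\epsilon_n). \tag{A.5}
$$

The differences $\epsilon_m-\epsilon_n$ are Killing spinors. Hence, up to a trivial gauge transformation, $\psi$ is a closed ${\cal K}$-valued one-form with compact support in the interior.

Conversely, every such form has $F=0$ and zero Cauchy data. Suppose that it equals $D\epsilon$ with $\epsilon|_\Sigma=0$. Then $\epsilon$ vanishes near $\Sigma$. Locally it differs from a ${\cal K}$-valued primitive by a Killing spinor, and so it is itself a section of ${\cal K}$. The quotient in (2.7) is therefore the first compactly supported de Rham group of the interior with values in ${\cal K}$, which is $H^1(M,\Sigma;{\cal K})$.
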